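\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Complete symmetric varieties in prime characteristic]{On the projective normality of complete symmetric varieties in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the wonderful compactification of a symmetric space in odd characteristic $p$, or a variety obtained from one by parabolic induction. We show that the multiplication of sections of any two globally generated line bundles on $X$ is surjective if $p$ does not divide the order of the little Weyl group. More precisely, all these maps are surjective and have a kernel with a good filtration if and only if the restricted Dynkin diagram has no subdiagram of type $A_{p-1}$. For these primes this answers a question of Faltings.

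Under the same condition we determine the image of the multiplication map for every normal equivariant embedding of the open orbit.
\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be an algebraically closed field and let $Y$ be the wonderful compactification of a symmetric space $G/H$ over $k$. In connection with the singularities of certain moduli spaces, Faltings \cite{F} asked whether
$$H^0(Y,L)\ot H^0(Y,L')\to H^0(Y,L\ot L')$$
is surjective for all globally generated line bundles $L,L'$. In characteristic $0$ the answer is yes. This was proved by Kannan \cite{Ka} for the compactification of an adjoint group and by Chiriv\`i and Maffei \cite{CM} in general. For other wonderful varieties see \cite{BGM}. These proofs use complete reducibility.

Many properties of $Y$ persist in characteristic $p$, thanks to Frobenius splitting, see \cite{DS}, \cite[Ch.~6]{BK} and \cite{T2}. In \cite{T1} Tange showed that the properties of group embeddings also pass to parabolically induced spaces. Surjectivity of multiplication behaves differently: Bruns' work on products of minors \cite{Bru} shows that it can fail in small characteristic. So one has to find out which primes are harmless.

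We consider all varieties $X=\mc G\times^{\mc P^-}Y$. They include the orbit closures in $Y$ and the wonderful compactifications of \cite[Sect.~4]{T1}. Our main result is Theorem~\ref{thm.main}. It states, for $p$ odd, that all multiplication maps on $X$ are surjective and have a kernel with a good filtration precisely when the restricted Dynkin diagram has no subdiagram of type $A_{p-1}$. This condition does not involve the root multiplicities or the group $\mc G$. It holds when $p$ is prime to the order of the little Weyl group, and in particular when $p>{\rm rk}\,X+1$. We do not settle the problem for the remaining primes. For example, we leave open whether the \emph{ample} line bundles are projectively normal in every characteristic.

The paper is arranged as follows. Section~\ref{s.prelim} contains the notation and the results that we quote. In Section~\ref{s.sections} we describe the modules of sections on $X$. The main step is Proposition~\ref{prop.key} in Section~\ref{s.vectors}. As in \cite{CM}, the relevant highest weight vectors come from invariant pairings for Levi subgroups. We compute their products exactly: the constant that appears is the cardinality of an orbit of a parabolic subgroup of the little Weyl group. The theorem is proved in Section~\ref{s.main}, and in Section~\ref{s.further} it is applied to arbitrary embeddings and to reductive monoids.

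\section{Preliminaries}\label{s.prelim}
From now on $k$ has characteristic $p>2$. Let $\mc G$ be a simply connected semisimple group with maximal torus $\mc T$, Borel subgroup $\mc B=\mc T\mc U$ and set of simple roots $\Pi$. The fundamental weights are denoted by $\varpi_\alpha$, and the induced module and Weyl module of highest weight $\lambda$ by $\nabla(\lambda)$ and $\Delta(\lambda)$.

\subsection{Good surjections}
We use the following facts on good filtrations, see \cite[II.4 and II.A]{Jan}. Let $E$ be a finite dimensional module with a good filtration. Then ${\rm Ext}^1_{\mc G}(\Delta(\nu),E)=0$ for all dominant $\nu$, and $\nabla(\nu)$ occurs $\dim E^{\mc U}_\nu$ times in the filtration. For a saturated set $\pi$ of dominant weights, let $O_\pi(E)$ be the largest submodule whose dominant weights lie in $\pi$. It has a good filtration, and $O_\pi(E)^{\mc U}=\bigoplus_{\nu\in\pi}E^{\mc U}_\nu$. If $\nu$ is maximal in $\pi$, then, functorially in $E$,
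\begin{equation}\label{eq.gr}
O_\pi(E)/O_{\pi\setminus\{\nu\}}(E)\cong\nabla(\nu)\ot E_\nu^{\mc U}.
\end{equation}
Finally, a tensor product of modules with a good filtration has a good filtration \cite{Mat}. The next lemma is standard.

\begin{lem}\label{lem.good}
Let $\varphi:E\to F$ be a homomorphism of finite dimensional $\mc G$-modules with a good filtration. Then $\varphi(E^{\mc U})=F^{\mc U}$ if and only if $\varphi$ is surjective and its kernel has a good filtration.
\end{lem}

\begin{proof}
Assume $\varphi(E^{\mc U})=F^{\mc U}$. Filter $E$ and $F$ by means of a chain of saturated sets which grows by one weight at a time. By \eqref{eq.gr}, the map induced on each section is surjective and its kernel is a direct sum of copies of some $\nabla(\nu)$. Now apply the snake lemma. The converse follows from $E^{\mc U}_\nu={\rm Hom}_{\mc G}(\Delta(\nu),E)$ and ${\rm Ext}^1_{\mc G}(\Delta(\nu),{\rm Ker}\,\varphi)=0$.
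\end{proof}

We call such a map a \emph{good surjection}. Composites and tensor products of good surjections are good surjections. Furthermore, if $\varphi\circ\psi$ is a good surjection and the source of $\varphi$ has a good filtration, then $\varphi$ is a good surjection.

\subsection{Involutions}
Let $\mc P^-$ be a parabolic subgroup containing the opposite Borel subgroup $\mc B^-$. Let $\mc K\supseteq\mc T$ be its Levi subgroup and let $G$ be the derived group of $\mc K$, with simple roots $\Pi_G\subseteq\Pi$. Let $\theta$ be an involution of $G$; it may be trivial on some simple factors. For what follows see \cite{Ri} and \cite[Sect.~1]{DS}.

After conjugating $\theta$ we may assume that $\mc T\cap G$ is $\theta$-stable and contains a maximal $\theta$-split torus $A$, and that $\theta$ sends every positive root of $G$ which it does not fix to a negative root. Let $\Pi_0\subseteq\Pi_G$ be the set of simple roots of $\mc M=C_{\mc K}(A)$ and put $\mc Q=\mc M\mc B$, $\mc Q^-=\mc M\mc B^-$. There is an involution $\alpha\mapsto\alpha'$ of $\Pi_G\setminus\Pi_0$ with $-\theta\alpha=w_{\mc M}\alpha'$, where $w_{\mc M}$ is the longest element of the Weyl group of $\mc M$. Choose representatives $\alpha_1,\ldots,\alpha_r$ of its orbits and put
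$$\sigma_i=\alpha_i-\theta\alpha_i\in\alpha_i+\alpha_i'+\mb N\Pi_0,\qquad c_i=\la\sigma_i,\alpha_i^\vee\ra\in\{1,2,4\}.$$

The set $\Sigma=\{\sigma_1,\ldots,\sigma_r\}$ is a basis of a reduced root system $\Phi$ in $\mb Q\Sigma$. Up to scaling, $\Phi$ consists of the indivisible restricted roots. Its diagram is the \emph{restricted Dynkin diagram} and its Weyl group $W$ is the \emph{little Weyl group}. We have $c_i=1$ exactly when $\sigma_i$ is the short simple root of a component of type $BC$ of the restricted root system.

Restriction identifies $\mb Q\Sigma$ with $\mb Q\ot X(A)$. We write $\ov\lambda\in\mb Q\Sigma$ for the restriction of $\lambda\in X(\mc T)$ to $A$. If $\lambda$ is a character of $\mc M$, then
\begin{equation}\label{eq.coroot}
c_i\la\ov\lambda,\sigma_i^\vee\ra=\la\lambda,\alpha_i^\vee\ra+\la\lambda,{\alpha_i'}^\vee\ra.
\end{equation}
We also put $d_i(\lambda)=\la\lambda,\alpha_i^\vee\ra-\la\lambda,{\alpha_i'}^\vee\ra$. The $\sigma_j$ are characters of $\mc M$ and $d_i(\sigma_j)=0$.

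For $I\subseteq\{1,\ldots,r\}$ we have the subset $\Sigma_I$, the subsystem $\Phi_I$ and the subgroup $W_I$ with longest element $w_I$. Put $\Pi_I=\Pi_0\cup\{\alpha_i,\alpha_i'\,|\,i\in I\}$ and let $G_I$ be the derived group of the corresponding Levi subgroup. It is $\theta$-stable. By \cite[Sect.~4]{Ri}, applied to $G_I$, every element of $W_I$ is induced by an element of $G_I^\theta$ which normalises $A$.

\subsection{The variety $X$}
Let $Y$ be the wonderful compactification of $G_{\rm ad}/G_{\rm ad}^\theta$, with base point $x$. The group $\mc P^-$ acts on $Y$ through $\mc K/Z(\mc K)=G_{\rm ad}$ and we put
$$X=\mc G\times^{\mc P^-}Y.$$
For $\mc P^-=\mc G$ we get $Y$ itself. If $G=G_1\times G_1\times G_2$, and $\theta$ swaps the first two factors and fixes the third, then we get the varieties $\bf X$ of \cite[Sect.~4]{T1}. We need the following facts.

\begin{enumerate}[(X1)]
\item $X$ is smooth and projective, and $\mc B\cdot x$ is open. The complement of $\mc G\cdot x$ is a union of smooth divisors $X_1,\ldots,X_r$ which meet transversally in the unique closed orbit $Z\cong\mc G/\mc Q^-$. The weights of the $\mc T$-eigenfunctions on $\mc T\cdot x$ form the lattice $\mb Z\Sigma$.
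\item Restriction to $Z$ identifies ${\rm Pic}(X)$ with a lattice $\Lambda\subseteq X(\mc M)$. A basis of $\Lambda$ consists of the $\varpi_\beta$, $\beta\in\Pi\setminus\Pi_G$, and, for each $i$,
$$\begin{array}{ll}
2\varpi_{\alpha_i}&\text{if }c_i=4,\\
\varpi_{\alpha_i}&\text{if }c_i\ne4\text{ and }\alpha_i=\alpha_i',\\
\varpi_{\alpha_i}+\varpi_{\alpha_i'}&\text{if }c_i=2\text{ and }\alpha_i\ne\alpha_i',\\
\varpi_{\alpha_i}\text{ and }\varpi_{\alpha_i'}&\text{if }c_i=1\text{ and }\alpha_i\ne\alpha_i'.
\end{array}$$
In the last case $i$ is called \emph{exceptional}. The class of $X_i$ is $\sigma_i$.
\item Let $\Lambda^+$ be the set of dominant weights in $\Lambda$. For $\lambda\in\Lambda^+$ the corresponding line bundle $L_\lambda$ has a $\mc U$-fixed section $f_\lambda$ of weight $\lambda$ which does not vanish at $x$ and whose restriction to $Z$ is nonzero.
\end{enumerate}

For $Y$ these facts are in \cite[Sect.~3 and 4]{DS}. They pass to $X$, because line bundles on $X$ correspond to $\mc P^-$-linearised line bundles on $Y$. For (X3), note that the section on $Y$ gives a $\mc P^-$-homomorphism $\Delta(\lambda)\to\Delta_{\mc K}(\lambda)\to H^0(Y,L_\lambda)$, and apply Frobenius reciprocity.

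By (X3), $L_\lambda$ is globally generated if and only if $\lambda\in\Lambda^+$. So the nef cone is the dominant cone in $\mb R\ot\Lambda$, and $L_\lambda$ is ample as soon as $L_\lambda|_Z$ is ample. By (X2) and \eqref{eq.coroot}, $\ov\lambda$ is an integral weight of $\Phi$ for all $\lambda\in\Lambda$, and it is dominant if $\lambda$ is. Furthermore, $d_i$ vanishes on $\Lambda$ unless $i$ is exceptional.

We write $\nu\le\lambda$ if $\lambda-\nu\in\mb N\Sigma$. On a coset of $\mb Z\Sigma$ this is the usual dominance order of $\mc G$, since $\alpha_i$ occurs in $\sigma_i$ and in no other $\sigma_j$. Let $s_i$ be the canonical section of $\mc O_X(X_i)$; it is $\mc G$-fixed. For $\gamma=\sum n_i\sigma_i$ put $s^\gamma=\prod s_i^{n_i}$. Finally, put $R_\lambda=H^0(X,L_\lambda)$ and let
$$m_{\lambda,\mu}:R_\lambda\ot R_\mu\to R_{\lambda+\mu}$$
be the multiplication map.

\section{Sections of line bundles}\label{s.sections}
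For $Y$ the next result is known, cf.\ \cite[Sect.~5]{DS} and \cite{T2}. We give a proof for $X$ which uses the standard way of lifting sections with the trace of Frobenius.

\begin{prop}\label{prop.sections}\
\begin{enumerate}[{\rm(i)}]
\item For $\lambda\in\Lambda^+$ the restriction map $R_\lambda\to H^0(Z,L_\lambda)=\nabla(\lambda)$ is surjective.
\item For $\lambda\in\Lambda$ the module $R_\lambda$ has a good filtration whose sections are the $\nabla(\nu)$, $\nu\in\Lambda^+$, $\nu\le\lambda$, each occurring once. The corresponding elements $s^{\lambda-\nu}f_\nu$ form a basis of $R_\lambda^{\mc U}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i).\ Put $N=\omega_X^{-1}(-\sum_iX_i)$. By adjunction $N|_Z=\omega_Z^{-1}$, so $N\ot L_\lambda$ is ample. For $q=p^e$ the trace of the $e$-th Frobenius morphism gives a map
$$\psi:F^e_*(N^{q-1}\ot L_\lambda^q)\to L_\lambda,\qquad u\mapsto{\rm Tr}^e_X\big((s_1\cdots s_r)^{q-1}u\big).$$
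Using local coordinates that include equations of the $X_i$, one sees that $\psi(u)|_Z={\rm Tr}^e_Z(u|_Z)$.

Let $h\in H^0(Z,L_\lambda)$. The flag variety $Z$ is Frobenius split \cite[Ch.~2]{BK}, so there is a section $\tau$ of $\omega_Z^{1-q}$ with ${\rm Tr}_Z^e(\tau)=1$. Now $\tau h^q$ is a section of $L_\lambda\ot(N\ot L_\lambda)^{q-1}$ on $Z$. For $q$ large it extends to a section $u$ on $X$, by Serre vanishing. Then $\psi(u)|_Z=h$.

(ii).\ Filter $R_\lambda$ by the order of vanishing along $Z$. The $n$-th section of this filtration embeds in $\bigoplus_\gamma H^0(Z,L_{\lambda-\gamma})$, where $\gamma\in\mb N\Sigma$ has coefficient sum $n$. A summand is zero unless $\lambda-\gamma$ is dominant. In that case it is the image of $s^\gamma R_{\lambda-\gamma}$, by (i). This proves the first assertion, and the second follows from it.
\end{proof}

\section{Highest weight vectors}\label{s.vectors}
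We call a dominant weight $a$ of $\Phi$ \emph{$I$-minuscule} if $\la a,\beta^\vee\ra\in\{0,\pm1\}$ for all $\beta\in\Phi_I$. Then $a$ is the only element of $a-\mb N\Sigma_I$ which is dominant for $\Phi_I$. The following lemma is a form of the classification of low triples by Chiriv\`i and Maffei.

\begin{lem}[{cf.~\cite{CM}}]\label{lem.weights}
Let $a_0,b_0,c$ be dominant weights of $\Phi$ with $c\le a_0+b_0$. Put $I=\{i\,|\,\la c,\sigma_i^\vee\ra=0\}$. Then there are $I$-minuscule dominant weights $a\le a_0$ and $b\le b_0$ with $c=a+w_Ib$.
\end{lem}

\begin{proof}
We use the irreducible modules $V(\,\cdot\,)$ of the complex Lie algebra with root system $\Phi$. As $c$ is a weight of $V(a_0+b_0)\subseteq V(a_0)\ot V(b_0)$, we can write $c=u+v$ with $u$ a weight of $V(a_0)$ and $v$ a weight of $V(b_0)$. Choose such a pair with $|u|^2+|v|^2$ minimal, for a $W$-invariant norm.

Suppose $\beta\in\Phi$ satisfies $\la u,\beta^\vee\ra>0>\la v,\beta^\vee\ra$. Then $(u-\beta,v+\beta)$ is another such pair, and its value is smaller by $|\beta|^2(\la u,\beta^\vee\ra-\la v,\beta^\vee\ra-2)$. So $\la u,\beta^\vee\ra=1$, $\la v,\beta^\vee\ra=-1$ and $\beta\in\Phi_I$.

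It follows that $u$ and $v$ are nonnegative on $\beta^\vee$ for every positive root $\beta\notin\Phi_I$, and that they take values in $\{0,\pm1\}$ on $\beta^\vee$ for $\beta\in\Phi_I$. The group $W_I$ fixes $c$ and permutes the positive roots outside $\Phi_I$. So we may assume that $u$ is dominant. Then $v$ is antidominant for $\Phi_I$, and $a=u$, $b=w_Iv$ are as required.
\end{proof}

We let $W$ act on $\Lambda$ by $w\lambda=\lambda+(w\ov\lambda-\ov\lambda)$. Note that $w\ov\lambda-\ov\lambda\in\mb Z\Sigma\subseteq\Lambda$.

\begin{prop}\label{prop.key}
Let $\lambda,\mu,\nu\in\Lambda^+$ and $I\subseteq\{1,\ldots,r\}$. Assume that $\ov\lambda$ and $\ov\mu$ are $I$-minuscule, that $\nu=\lambda+w_I\mu$, and that $\la\ov\nu,\sigma_i^\vee\ra=0$ for all $i\in I$. Then $(R_\lambda\ot R_\mu)^{\mc U}_\nu$ is one-dimensional, and $m_{\lambda,\mu}$ is nonzero on it if and only if $p$ does not divide $|W_I\ov\lambda|$.
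\end{prop}

\begin{proof}
\emph{Step 1: reduction to $G_I$.}
Let $V\subseteq R_\lambda$ be the sum of the weight spaces with weight in $\lambda+\mb Z\Pi_I$, and define $V'\subseteq R_\mu$ in the same way. These are $G_I$-modules. All weights of $R_\lambda$ lie in $\lambda-\mb N\Pi$. So $V$ is fixed pointwise by the positive root subgroups that are not in $G_I$, and the same holds for $V'$.

A section $\nabla(\lambda-\gamma)$ of $R_\lambda$ can only contribute to $V$ if $\gamma\in\mb N\Sigma_I$, and then $\gamma=0$, since $\ov\lambda$ is $I$-minuscule. So by \cite[II.5.21]{Jan} we have $V\cong\nabla_{G_I}(\lambda)$. Similarly $V'\cong\nabla_{G_I}(\mu)$.

Since $\nu$ is dominant, \eqref{eq.coroot} shows that $\la\nu,\alpha^\vee\ra=0$ for all $\alpha\in\Pi_I$. So every $\mc U$-fixed vector of weight $\nu$ is $G_I$-fixed. As $\lambda+\mu-\nu\in\mb N\Sigma_I$, the $\nu$-weight space of $R_\lambda\ot R_\mu$ is contained in $V\ot V'$. Hence
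$$(R_\lambda\ot R_\mu)_\nu^{\mc U}=(V\ot V')_\nu^{G_I}.$$

\emph{Step 2: the invariant.}
For $w\in W_I$ choose $n_w\in G_I^\theta$ which normalises $A$ and induces $w$. It fixes $x$ and normalises $\mc M$. Put $f^-=n_{w_I}f_\mu\in V'$. This is an $\mc M$-eigenvector which does not vanish at $x$. By (X1), applied to $f^-/f_\mu$, its weight lies in $\mu+\mb Z\Sigma$. The restriction of this weight to $A$ is $w_I\ov\mu$, so the weight is $w_I\mu=\nu-\lambda$.

The element $n_{w_I}$ conjugates $\mc Q\cap G_I$ to $\mc Q^-\cap G_I$, so $f^-$ is a lowest weight vector of $V'$. Therefore ${V'}^*\cong\Delta_{G_I}(\lambda)$, and
$$(V\ot V')^{G_I}={\rm Hom}_{G_I}(\Delta_{G_I}(\lambda),\nabla_{G_I}(\lambda))$$
is one-dimensional. A nonzero homomorphism is nonzero on the highest weight space. So this space is spanned by an element $\Omega$ whose component in $V_\lambda\ot V'$ is $f_\lambda\ot f^-$. In particular $\Omega$ has weight $\nu$. This proves the first assertion.

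\emph{Step 3: the product.}
Write $m=m_{\lambda,\mu}$ and $\Omega=\sum_a\Omega_a$, where $\Omega_a\in V(a)\ot V'$ and $V(a)$ is the $A$-weight space of $V$ of weight $a$. As $\Omega$ is $G_I$-fixed we have $n_w\Omega_a=\Omega_{wa}$. The only weight of $V$ in $\lambda+\mb Z\Pi_0$ is $\lambda$, because $\lambda$ is a character of $\mc M$. So $V(\ov\lambda)=kf_\lambda$ and $\Omega_{\ov\lambda}=f_\lambda\ot f^-$.

Let $S$ be the set of weights $a$ such that some element of $V(a)$ does not vanish at $x$. It is $W_I$-stable. By (X1), a $\mc T$-weight vector of $V$ which does not vanish at $x$ has its weight in
$$(\lambda+\mb Z\Sigma)\cap(\lambda-\mb N\Pi_I)=\lambda-\mb N\Sigma_I.$$
So $S\subseteq\ov\lambda-\mb N\Sigma_I$. Every $W_I$-orbit in $S$ contains a weight which is dominant for $\Phi_I$, and therefore $S=W_I\ov\lambda$. For $a\notin S$ we have $m(\Omega_a)(x)=0$.

The section $s^{\lambda+\mu-\nu}f_\nu$ of $L_{\lambda+\mu}$ is $G_I$-fixed and does not vanish at $x$. So each $n_w$ acts trivially on the fibre of $L_{\lambda+\mu}$ at $x$, and $m(\Omega_{w\ov\lambda})(x)=m(\Omega_{\ov\lambda})(x)$. We conclude that
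$$m(\Omega)(x)=|W_I\ov\lambda|\cdot f_\lambda(x)f^-(x).$$
Here $f_\lambda(x)f^-(x)\ne0$. Since $m(\Omega)$ is $\mc B$-semi-invariant and $\mc B\cdot x$ is dense, $m(\Omega)$ is nonzero if and only if its value at $x$ is nonzero.
\end{proof}

\section{Multiplication of sections}\label{s.main}

\begin{thm}\label{thm.main}
The following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item The restricted Dynkin diagram has no subdiagram of type $A_{p-1}$.
\item For all globally generated line bundles $L,L'$ on $X$ the map
$$H^0(X,L)\ot H^0(X,L')\to H^0(X,L\ot L')$$
is surjective and its kernel has a good filtration.
\end{enumerate}
In particular, {\rm(ii)} holds if $p$ does not divide $|W|$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop.sections} and Lemma~\ref{lem.good}, (ii) says that $m_{\lambda,\mu}$ is a good surjection for all $\lambda,\mu\in\Lambda^+$.

Assume (i). We first check that $p\nmid|W_Ia|$ for every $I$ and every $I$-minuscule weight $a$. The number $|W_Ia|$ is a product, over components of $\Phi_I$, of sizes of orbits of minuscule weights. These sizes are
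$$\begin{array}{c|c|c|c|c|c}
A_n&B_n&C_n&D_n&E_6&E_7\\\hline
\binom{n+1}{j}&2^n&2n&2n,\ 2^{n-1}&27&56
\end{array}$$
and the other types have no nonzero minuscule weights. In each case, if the odd prime $p$ divides the given number, then the diagram contains $A_{p-1}$.

Next we treat two special cases.

(a)\ \emph{If $|d_i(\lambda)|\le1$ and $|d_i(\mu)|\le1$ for all $i$, then $m_{\lambda,\mu}$ is a good surjection.}
Let $\nu\in\Lambda^+$ with $\nu\le\lambda+\mu$. Apply Lemma~\ref{lem.weights} to $\ov\lambda,\ov\mu,\ov\nu$. We get $I$ and elements $\lambda_1\le\lambda$, $\mu_1\le\mu$ of $\Lambda$ such that $\ov{\lambda_1}$ and $\ov{\mu_1}$ are dominant and $I$-minuscule, and $\nu=\lambda_1+w_I\mu_1$.

We claim that $\lambda_1\in\Lambda^+$. The integers $\la\lambda_1,\alpha_i^\vee\ra$ and $\la\lambda_1,{\alpha_i'}^\vee\ra$ have nonnegative sum, by \eqref{eq.coroot}, and their difference is $d_i(\lambda)\in\{0,\pm1\}$. So both are nonnegative. For $\beta\in\Pi\setminus\Pi_G$ we have $\la\sigma_j,\beta^\vee\ra\le0$ for all $j$, so $\la\lambda_1,\beta^\vee\ra\ge\la\lambda,\beta^\vee\ra\ge0$. This proves the claim, and similarly $\mu_1\in\Lambda^+$.

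By Proposition~\ref{prop.key} there is a $\mc U$-fixed vector in $R_{\lambda_1}\ot R_{\mu_1}$ with product $s^{\lambda_1+\mu_1-\nu}f_\nu$. Multiplying it by $s^{\lambda-\lambda_1}\ot s^{\mu-\mu_1}$ we get a $\mc U$-fixed preimage of $s^{\lambda+\mu-\nu}f_\nu$ in $R_\lambda\ot R_\mu$. Now (a) follows from Proposition~\ref{prop.sections}(ii).

(b)\ \emph{Let $i$ be exceptional. Let $\varpi=\varpi_{\alpha_i}$ and $d_i(\lambda)\ge0$, or $\varpi=\varpi_{\alpha_i'}$ and $d_i(\lambda)\le0$. Then $m_{\lambda,\varpi}$ is a good surjection.}
By symmetry we may take $\varpi=\varpi_{\alpha_i}$. If $\nu\le\lambda+\varpi$ is dominant, then $d_i(\nu)=d_i(\lambda)+1\ge1$. So $\nu-\varpi$ is dominant and $\le\lambda$. Then $s^{\lambda+\varpi-\nu}f_{\nu-\varpi}\ot f_\varpi$ is a $\mc U$-fixed vector of weight $\nu$ with nonzero product.

Now let $\lambda,\mu\in\Lambda^+$ be arbitrary. Write each of them as a sum of elements of the basis in (X2), and let $\eta_1,\ldots,\eta_n$ be the list of all summands. The multiplication map $\bigotimes_jR_{\eta_j}\to R_{\lambda+\mu}$ factors through $m_{\lambda,\mu}$, so it suffices to show that it is a good surjection.

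We carry out this multiplication in the following order. First, for each exceptional $i$, we form as many disjoint pairs $(\varpi_{\alpha_i},\varpi_{\alpha_i'})$ as possible and multiply each pair. Then we successively multiply all factors on whose weights every $d_i$ vanishes. These steps are good surjections by (a). For each exceptional $i$ the factors that remain are all of weight $\varpi_{\alpha_i}$ or all of weight $\varpi_{\alpha_i'}$. We multiply by them one at a time, using (b). This proves (ii).

Conversely, let $I=\{i_1,\ldots,i_{p-1}\}$ be a subdiagram of type $A_{p-1}$, numbered along the chain. Since $p\ge3$ we have $c_i\ne1$ for all $i\in I$. Let $\lambda$ and $\mu$ be the basis elements in (X2) attached to $i_1$ and $i_{p-1}$. By \eqref{eq.coroot}, $\ov\lambda$ and $\ov\mu$ are the corresponding fundamental weights of $\Phi$. Put
$$\nu=\lambda+w_I\mu=\lambda+\mu-\textstyle\sum_{i\in I}\sigma_i.$$
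Then $\ov\nu$ is dominant and orthogonal to $\Sigma_I$, and $\nu\in\Lambda^+$ by the argument in (a). Since $|W_I\ov\lambda|=p$, Proposition~\ref{prop.key} shows that $s^{\lambda+\mu-\nu}f_\nu$ has no $\mc U$-fixed preimage. So $m_{\lambda,\mu}$ is not a good surjection.

The final assertion holds because the Weyl group of $A_{p-1}$ has order $p!$.
\end{proof}

\begin{cornn}
Assume {\rm(i)} and let $\lambda\in\Lambda^+$. Then $\bigoplus_{n\ge0}R_{n\lambda}$ is generated in degree one, so the image of $X$ in $\mb P(R_\lambda^*)$ is projectively normal. In particular, every ample line bundle on $X$ gives a projectively normal embedding.
\end{cornn}

\begin{proof}
By the theorem the homogeneous coordinate ring of the image is the full section ring of $L_\lambda$. This ring is normal, since $X$ is.
\end{proof}

\begin{rem}
For an irreducible restricted root system and $p$ odd, condition (i) reads as follows.
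$$\begin{array}{c|c|c|c|c|c}
A_r&B_r,\,C_r,\,BC_r,\,D_r&E_6&E_7,\,E_8&F_4&G_2\\\hline
p>r+1&p>r&p>5&p>7&p>3&\text{all }p
\end{array}$$
The condition is exact for (ii) as stated. We do not claim that it is necessary for surjectivity alone. Indeed, for products of $t\times t$ minors of an $n\times n$ matrix the condition used in \cite{Bru} is the weaker $p>\min(t,n-t)$.
\end{rem}

\section{Further embeddings}\label{s.further}
\subsection{Arbitrary embeddings}
Let $O=\mc G\cdot x$. The $s_i$ have no zeros on $O$, so we may use them to identify the bundles $L_\lambda|_O$ for $\lambda$ in a fixed coset $\kappa+\mb Z\Sigma$. Then $H^0(O,L_\kappa)$ is the union of the corresponding $R_\lambda$. Call a subset $\pi$ of $\Lambda^+\cap(\kappa+\mb Z\Sigma)$ \emph{closed} if it contains every $\nu\in\Lambda^+$ which lies below one of its elements, and put $R_\pi=\sum_{\lambda\in\pi}R_\lambda$.

\begin{lem}\label{lem.closed}
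Let $\pi$ be closed. Then the $f_\lambda$, $\lambda\in\pi$, form a basis of $R_\pi^{\mc U}$. If $M\supseteq R_\pi$ is a submodule of $H^0(O,L_\kappa)$ with $M^{\mc U}=R_\pi^{\mc U}$, then $M=R_\pi$.
\end{lem}

\begin{proof}
First let $\pi$ be finite. Choose $\eta\in\kappa+\mb Z\Sigma$ above all its elements, and let $\pi'$ be the saturated set of dominant weights of $\mc G$ generated by $\pi$. Then $\pi'\cap(\kappa+\mb Z\Sigma)=\pi$. So $\bigoplus_{\lambda\in\pi}R_\lambda\to O_{\pi'}(R_\eta)$ is surjective on $\mc U$-fixed vectors, and Lemma~\ref{lem.good} gives $R_\pi=O_{\pi'}(R_\eta)$.

Passing to the direct limit we obtain, for any closed $\pi$, the first assertion and ${\rm Ext}^1_{\mc G}(\Delta(\nu),R_\pi)=0$ for all dominant $\nu$. It follows that $(M/R_\pi)^{\mc U}=0$, so $M=R_\pi$.
\end{proof}

Let $X'$ be any normal $\mc G$-equivariant embedding of $O$. For a line bundle $L$ on $X'$ we denote the set of weights of $H^0(X',L)^{\mc U}$ by $\pi(L)$.

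\begin{prop}\label{prop.embeddings}
Assume condition {\rm(i)} of Theorem~\ref{thm.main}. Let $L,L'$ be line bundles on $X'$ and put
$$\pi=\{\nu\in\Lambda^+\,|\,\nu\le\lambda+\mu\text{ for some }\lambda\in\pi(L),\ \mu\in\pi(L')\}.$$
Then the image of $H^0(X',L)\ot H^0(X',L')\to H^0(X',L\ot L')$ is $R_\pi$. In particular, this map is surjective if and only if $\pi=\pi(L\ot L')$.
\end{prop}

\begin{proof}
Since $X$ is smooth, $L|_O\cong L_\kappa|_O$ for some $\kappa\in\Lambda$. Let $\lambda\in\pi(L)$ and $f\in R_\lambda$. A prime divisor of $X'$ outside $O$ defines a $\mc G$-invariant valuation $v$, and the centre of $v$ on $X$ contains $Z$. The section $f_\lambda$ generates $L_\lambda$ at the generic point of this centre, so $v(f/f_\lambda)\ge0$. As $f_\lambda$ is regular on $X'$ and $X'$ is normal, $f$ is regular on $X'$.

So $\pi(L)$ is closed and $R_{\pi(L)}\subseteq H^0(X',L)$. By Lemma~\ref{lem.closed} equality holds. The same applies to $L'$ and $L\ot L'$. By Theorem~\ref{thm.main} the image is $\sum R_\lambda R_\mu=\sum R_{\lambda+\mu}=R_\pi$.
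\end{proof}

\subsection{Reductive monoids}
Let $G_1$ be a simply connected semisimple group whose Dynkin diagram has no subdiagram of type $A_{p-1}$. Take $\mc G=G=G_1\times G_1$ and let $\theta$ swap the factors. Then $\Lambda$ can be identified with the weight lattice of $G_1$, and $\Phi$ with its root system.

Let $V$ be an irreducible $G_1$-module with minuscule highest weight, and let $\lambda$ be the highest weight of the $\mc G$-module ${\rm End}(V)^*$. By Proposition~\ref{prop.sections} we have $R_\lambda={\rm End}(V)^*$. The cone over the image of $X$ in $\mb P({\rm End}(V))$ is the closure of $k^\times G_1$. So, by the corollary to Theorem~\ref{thm.main}, this closure is a normal reductive monoid. For characteristic $0$ see \cite{DeC}.

\end{document}
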